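# Sharp asymptotics for terminal-pairability and path-pairability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every demand multigraph of maximum degree $(13/27-o(1))n$ can be routed by edge-disjoint paths in $K_n$, and that the corresponding bound for $K_{n,n}$ is $(1/3-o(1))n$. Both constants are best possible. They follow from a rounding theorem for all simple graphs: once blossom inequalities are imposed on paths of length two, the flow relaxation of the edge-disjoint paths problem has additive gap $o(n^2)$. We also prove that the largest path-pairable graph of maximum degree at most $d$ has $((1+o(1))d/e)^d$ vertices.

## 1. Introduction

Let $G$ be a simple graph and $D$ a loopless multigraph on the same vertex set $V$. The edges of $D$ are *demands*, and $\mu(xy)$ is the number of demands joining $x$ and $y$. We call $D$ *realizable* in $G$ if there are edge-disjoint paths in $G$, one joining the ends of each demand. Let $q(G)$ be the largest $q$ such that every $D$ with $\Delta(D)\le q$ is realizable in $G$.

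### 1.1 Complete and complete bipartite graphs

Csaba, Faudree, Gyárfás, Lehel and Schelp [7] asked for $q(K_n)$ in 1992. They proved a lower bound of $n/(4+2\sqrt3)$ and conjectured that $n/2$ is attainable for $n\equiv 2\pmod 4$. The best known bounds are
$$n/3-O(1)\le q(K_n)\le 13n/27+O(1),$$
due to Győri, Mezei and Mészáros [13] and to Girão and Mészáros [11], respectively.

For $K_{n,n}$ with bipartite demands, Gyárfás and Schelp [12] proved that maximum degree $n/12$ is realizable and conjectured that $\lceil n/3\rceil$ is. Colucci, Erdős, Győri and Mezei proved the best known bound, $(1-o(1))n/4$, first for bipartite demands [5] and then for all demands [6]. Girão and Mészáros [11] conjectured that $q(K_{n,n})<(1/3-\varepsilon)n$ for some $\varepsilon>0$ and all large $n$.

**Theorem 1.** $q(K_n)=\left(\frac{13}{27}+o(1)\right)n$ and $q(K_{n,n})=\left(\frac13+o(1)\right)n$.

This solves the problem of [7] asymptotically, proves the Gyárfás–Schelp conjecture asymptotically, and disproves the Girão–Mészáros conjecture.

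### 1.2 A rounding theorem

A *flow* $f$ gives nonnegative weights to the walks of $G$ that have distinct ends and length at most $|V|$. Write $|f|$ for the total weight and $f[xy]$ for the weight of the walks with ends $x,y$. The *load* of an edge is the total weight of the walks traversing it, counted with multiplicity. A *cherry* is a path of length two.

A flow is *feasible* if all loads are at most 1. It is *admissible* if, in addition,
$$\sum_{\text{cherries }P\subseteq S}f(P)\le\frac{|S|-1}{2}\qquad\text{for every }S\subseteq E(G)\text{ of odd size.}\tag{1}$$

Let $\nu(G,D)$ be the maximum number of edges in a realizable subgraph of $D$. Let $\nu^*(G,D)$ and $\nu^b(G,D)$ be the maxima of $|f|$ over feasible and over admissible flows, respectively, subject to $f[xy]\le\mu(xy)$ for all pairs. Clearly $\nu\le\nu^b\le\nu^*$.

Call $G$ *$\zeta$-cut-dense* if $e_G(S,\bar S)\ge\zeta|S||\bar S|$ for all $S\subseteq V$, where $\bar S=V\setminus S$.

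**Theorem 2.** For all $\varepsilon,\zeta>0$ there is $n_0$ such that the following hold for all $G$ and $D$ on $n\ge n_0$ vertices.

(a) $\nu(G,D)\ge\nu^b(G,D)-\varepsilon n^2$.

(b) If $G$ is $\zeta$-cut-dense and has an admissible flow with $f[xy]\ge(1+\varepsilon)\mu(xy)$ for all pairs, then $D$ is realizable in $G$.

Part (a) is a routing analogue of the Haxell–Rödl theorem on fractional packings [15]. The new difficulty is that multiplicities in $D$ may be of order $n$. The ordinary relaxation then has a gap, which we also determine.

**Corollary 3.** (a) Always $\nu\ge\frac56\nu^*-o(n^2)$, and $5/6$ is best possible.

(b) For fixed $\zeta>0$ and $\zeta$-cut-dense $G$, we have $\nu=(1-o(1))\nu^b$, uniformly in $D$.

The value $\nu^b$ is computable in polynomial time: walks of a given length are encoded by flows in a layered network, and (1) can be separated efficiently [19]. So on cut-dense graphs the optimum value can be approximated within a factor $1+o(1)$. For comparison, Kosowski [18] proved NP-hardness and gave a $3.75$-approximation for complete graphs.

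### 1.3 Path-pairable graphs

A graph of even order is *path-pairable* if every perfect matching on its vertex set is realizable in it. Let $\Delta_{\min}(n)$ be the least maximum degree of such a graph on $n$ vertices.

Faudree, Gyárfás and Lehel [9] proved that a path-pairable graph of maximum degree $d$ has at most $2d^d$ vertices. The resulting lower bound of order $\log n/\log\log n$ is conjectured to be asymptotically sharp (see [14]). The best upper bound stated in this literature is $O(\log n)$ [14]. Routing theorems for strong expanders, such as that of Alon and Capalbo [1], reach the order $\log n/\log\log n$ but lose a constant factor. We improve both sides.

**Theorem 4.** For even $n$, define $d_0$ by $(d_0/e)^{d_0}=n$. Then
$$d_0-O(1)\le\Delta_{\min}(n)\le d_0+O\big((\log n)^{0.9}\big).$$
In particular, $\Delta_{\min}(n)=(1+o(1))\log n/\log\log n$, and the largest path-pairable graph of maximum degree at most $d$ has $((1+o(1))d/e)^d$ vertices.

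Sections 2–5 prove Theorem 2 and Corollary 3, and Section 6 proves Theorem 1. Section 7 proves Theorem 4 and is independent of the rest. Logarithms are natural and $n$ is always large. We use freely that a walk contains a path with the same ends.

## 2. Tools

We use three classical results.

**Edmonds' theorem [8].** The convex hull of the matchings of a graph, its *matching polytope*, consists of the nonnegative edge weightings with weight at most 1 at each vertex and at most $(|S|-1)/2$ inside each odd vertex set $S$.

**The Frankl–Rödl–Pippenger theorem, in Kahn's form [16].** For all $k$ and $\gamma>0$ there is $\delta>0$ with the following property. Let $t$ be a fractional matching of a hypergraph whose edges have size at most $k$. If every two vertices lie together in edges of total weight at most $\delta$, then there is a matching of size at least $(1-\gamma)\sum_A t(A)$.

**Szemerédi's regularity lemma**, in its standard version for several digraphs (see [17, 21]). For all $m$ and $\eta>0$ there is $k_0$ such that, for any $m$ digraphs on a large set $V$, there is an equipartition of $V$ into $k\le k_0$ parts with the following property. All but $\eta k^2$ ordered pairs of parts consist of two distinct parts and are $\eta$-regular in every one of the digraphs.

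We also need a concentrated random matching. The next lemma is essentially due to Chekuri, Vondrák and Zenklusen [4]. We include a proof, based on the merging idea of Arora, Frieze and Kaplan [2].

**Lemma 5.** For every $\gamma\in(0,1)$ there is $c>0$ such that the following holds. For every $z$ in the matching polytope of a graph $\Gamma$, there is a random matching $M$ with $\mathbb P(e\in M)=(1-\gamma)z_e$ for all $e$, such that
$$\mathbb P\big(|a(M)-\mathbb Ea(M)|\ge\xi B\big)\le2e^{-c\xi^2B}$$
for all $a\in[0,1]^{E(\Gamma)}$, $B\ge\langle a,z\rangle$ and $\xi\in(0,1]$. Here $a(M)=\sum_{e\in M}a_e$.

*Proof.* If $Y$ is a sum of independent variables with values in $[0,b]$, and $|\theta|b\le1$, then
$$\log\mathbb Ee^{\theta Y}\le(\theta+b\theta^2)\,\mathbb EY.\tag{2}$$

We *merge* two matchings with parameter $L$ as follows. Their multigraph union consists of paths and cycles. Divide each component into consecutive blocks of $L$ edges, with at most one shorter block. Independently in each block, delete at most one edge, each edge with probability exactly $1/L$. The remaining components have at most $3L$ edges. In each of them, toss a fair coin and keep only the edges of the first matching or only those of the second. The result is a matching.

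Choose $N$ with $2^N\ge|E(\Gamma)|$. Put $L_i=\lceil2i^2/\gamma\rceil$ and $\Pi=\prod_{i\le N}(1-1/L_i)\ge1-\gamma$. Let $M_N$ be a random matching with marginals $(1-\gamma)z/\Pi$. Obtain $M_{i-1}$ by merging two independent copies of $M_i$ with parameter $L_i$. Then $M=M_0$ has the required marginals.

Let $\psi_i(\theta)=\log\mathbb Ee^{\theta a(M_i)}$. Apply (2) first to the coins and then to the deletions. For $|\theta_{i-1}|\le1/(3L_i)$ this gives
$$\psi_{i-1}(\theta_{i-1})\le2\psi_i(\theta_i),\qquad\text{where }\ \theta_i=\tfrac12(1-1/L_i)(\theta_{i-1}+5L_i\theta_{i-1}^2).$$

Let $\theta_0=\theta$ be small in absolute value, in terms of $\gamma$ only. Since $\sum L_i2^{-i}$ converges, induction gives $|\theta_i|\le2^{1-i}|\theta|$, and then $2^N\theta_N=\Pi\theta+O_\gamma(\theta^2)$. Applying (2) to the single variable $a(M_N)\le2^N$ yields
$$\psi_0(\theta)\le2^N\psi_N(\theta_N)\le\theta\,\mathbb Ea(M)+C\theta^2B$$
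for a large constant $C=C(\gamma)$. Markov's inequality with $\theta=\pm\xi/(2C)$ finishes the proof. ∎

## 3. Spreading a flow

To apply Kahn's theorem we need a flow in which no two edges are strongly correlated. The next lemma provides one, even after the capacities have been perturbed. The only case it does not cover is that of cherries serving a large demand.

For $\mathbf v=(v_0,\dots,v_\ell)\in V^{\ell+1}$, put $\mathbf v^0=(v_0,v_\ell)$ and $\mathbf v^j=(v_{j-1},v_j)$ for $1\le j\le\ell$. For $f:V^{\ell+1}\to\mathbb R_{\ge0}$, let $|f|=\sum f$ and
$$\pi_jf(u,v)=\sum_{\mathbf v:\ \mathbf v^j=(u,v)}f(\mathbf v).$$
For $g:V^2\to\mathbb R$, let $\|g\|_\square=\max_{A,B\subseteq V}\left|\sum_{A\times B}g\right|$.

**Lemma 6.** For all $\ell\ge2$, $T\ge1$ and $\varepsilon>0$ there are $\delta,K>0$ such that the following holds for large $n=|V|$. Let $f:V^{\ell+1}\to\mathbb R_{\ge0}$ and $h_0,\dots,h_\ell:V^2\to\mathbb R_{\ge0}$ satisfy:

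- $\|h_j-\pi_jf\|_\square\le\delta n^2$ for $0\le j\le\ell$;
- $h_1,\dots,h_\ell\le1$;
- if $\ell=2$, then $h_0\le T$.

Then there is $f':V^{\ell+1}\to\mathbb R_{\ge0}$ with $|f'|\ge|f|-\varepsilon n^2$ such that
$$\pi_jf'\le h_j\quad(0\le j\le\ell),\qquad f'(\mathbf v)\le Kn^{1-\ell}h_0(\mathbf v^0)\quad\text{for all }\mathbf v.\tag{3}$$

*Proof.* By linear programming duality, the maximum of $|f'|$ subject to (3) is the minimum of
$$\Phi(\alpha)=\sum_{j=0}^\ell\langle\alpha_j,h_j\rangle+Kn^{1-\ell}\sum_{\mathbf v}h_0(\mathbf v^0)\Big(1-\sum_{j=0}^\ell\alpha_j(\mathbf v^j)\Big)_+$$
over $\alpha_0,\dots,\alpha_\ell:V^2\to[0,1]$. We bound $\Phi(\alpha)$ from below by replacing the $\alpha_j$ with step functions $\beta_j$.

Put $s=\lceil10\ell/\varepsilon\rceil$, $\theta=(s+1)^{-2}$ and $\eta=\min\{\theta/4,\ \varepsilon/(20\ell T)\}$. Round $\alpha_1,\dots,\alpha_\ell$ up to multiples of $1/s$. This increases $\Phi$ by at most $\ell n^2/s$. Apply the regularity lemma with parameter $\eta$ to the digraphs $\{\alpha_j=i/s\}$, for $1\le j\le\ell$ and $0\le i\le s$. Set $K=(8k_0/\theta^2)^{\ell-1}$.

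*Definition of $\beta$.* Let $1\le j\le\ell$. On an irregular pair of parts put $\beta_j=1$. On a regular pair $(U,W)$, let $\beta_j$ be the least value that $\alpha_j$ takes on at least a $\theta$-fraction of $U\times W$. Call the elements of $U\times W$ on which $\alpha_j$ takes this value *$j$-arcs*. Regularity gives the following property and its mirror image.

> **(R)** If $B\subseteq W$ and $|B|\ge\eta|W|$, then all but at most $\eta|U|$ vertices of $U$ send at least $\theta|B|/2$ $j$-arcs into $B$.

When $\ell\ge3$, make two modifications in each regular pair $(U,W)$:

- If $x\in U$ sends fewer than $\theta|W|/2$ $1$-arcs into $W$, reset $\beta_1=1$ on $\{x\}\times W$.
- If $y\in W$ receives fewer than $\theta|U|/2$ $\ell$-arcs from $U$, reset $\beta_\ell=1$ on $U\times\{y\}$.

We can have $\beta_j>\alpha_j$ only on irregular pairs, at modified entries, or where $\alpha_j$ takes a value of density below $\theta$. Hence
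$$\langle\beta_j,h_j\rangle\le\langle\alpha_j,h_j\rangle+(3\eta+1/s)n^2\qquad(1\le j\le\ell).\tag{4}$$
Finally, define
$$\beta_0(x,y)=\max_{\mathbf v:\ \mathbf v^0=(x,y)}\Big(1-\sum_{j=1}^\ell\beta_j(\mathbf v^j)\Big)_+.$$

Now $\sum_{j=0}^\ell\beta_j(\mathbf v^j)\ge1$ for every $\mathbf v$, so $\sum_j\langle\beta_j,\pi_jf\rangle\ge|f|$. Classify each vertex by its part and by the two sets of parts for which it caused a modification. There are at most $k_04^{k_0}$ classes, and every $\beta_j$, including $\beta_0$, is constant on products of classes. So for small $\delta$,
$$\sum_{j=0}^\ell\langle\beta_j,h_j\rangle\ge|f|-\varepsilon n^2/2.\tag{5}$$

*Comparison of $\beta_0$ with $\alpha_0$.* Call $(x,y)$ *good* if $\beta_0(x,y)=0$, or if at least $n^{\ell-1}/K$ tuples $\mathbf v$ from $x$ to $y$ satisfy $1-\sum_{j\ge1}\alpha_j(\mathbf v^j)=\beta_0(x,y)$.

Suppose $\beta_0(x,y)>0$, and let $W_0,\dots,W_\ell$ be the parts visited by a maximizing tuple. Along this tuple $\beta_1,\dots,\beta_\ell$ are all less than 1, so it uses only regular pairs and unmodified entries. It is enough to count tuples from $x$ to $y$ through these parts whose $j$th step is a $j$-arc for every $j$.

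Let $\ell\ge3$. The set $B_{\ell-1}\subseteq W_{\ell-1}$ of vertices sending an $\ell$-arc to $y$ has size at least $\theta|W_{\ell-1}|/2$. For $j=\ell-1,\dots,2$, let $B_{j-1}\subseteq W_{j-1}$ consist of the vertices sending at least $\theta|B_j|/2$ $j$-arcs into $B_j$. By (R), $|B_{j-1}|\ge(1-\eta)|W_{j-1}|$. In particular, $x$ sends at least $\theta|W_1|/4$ $1$-arcs into $B_1$. We can therefore choose $v_1\in B_1,\dots,v_{\ell-1}\in B_{\ell-1}$ in turn, with at least $\theta^2n/(8k_0)$ choices each time. So every pair is good.

Let $\ell=2$. No modifications were made, so the same $W_1$ serves all of $W_0\times W_2$. By (R), for all but an $\eta$-fraction of $y\in W_2$, the set $B\subseteq W_1$ of vertices sending a $2$-arc to $y$ has size at least $\theta|W_1|/2$. For each such $y$, all but an $\eta$-fraction of $x\in W_0$ send at least $\theta|B|/2$ $1$-arcs into $B$. So at most $2\eta n^2$ pairs are not good.

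In both cases, the pairs that are not good have total $h_0$-weight at most $2\eta Tn^2$. At a good pair, the coefficient of $h_0(x,y)$ in $\Phi(\alpha)$ is at least $\alpha_0+(\beta_0-\alpha_0)_+\ge\beta_0$. Combining this with (4), (5) and the rounding error, the original $\alpha$ satisfies
$$\Phi(\alpha)\ge|f|-\big(\varepsilon/2+2\ell/s+3\ell\eta+2\eta T\big)n^2\ge|f|-\varepsilon n^2.\qquad∎$$

## 4. Routing almost all demands

The case $\rho=0$ of the next proposition is Theorem 2(a). For $\rho>0$ it also reserves a subgraph for later use. We write $G-R$ for $G$ with the edges of $R$ removed.

**Proposition 7.** Let $\varepsilon\in(0,1)$, $n\ge n_0(\varepsilon)$ and $\rho\in[0,1]$. Let $f$ be an admissible flow with all loads at most $1-\rho$ and with $f[xy]\le\mu(xy)$ for all pairs. Then $G$ has a spanning subgraph $R$ such that
$$\nu(G-R,D)\ge|f|-\varepsilon n^2,\qquad e_R(S,\bar S)\ge\rho\,e_G(S,\bar S)-\varepsilon|S||\bar S|\quad\text{for all }S\subseteq V.$$

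*Proof.* Put $\gamma=\varepsilon/10$, and let $T$ be large in terms of $\gamma$. Discard the walks longer than $1/\gamma$. Their total weight is at most $\gamma n^2$.

Let $m(xy)$ be the weight of the cherries with ends $x,y$. Call the pair $xy$ and its cherries *heavy* if $m(xy)>T$. Call a walk *residual* if it has length at least two and is not a heavy cherry.

**Step 1: heavy cherries, single edges and the reserve.** The edges of the line graph of $G$ are the cherries of $G$. Form $\Gamma$ from the line graph by attaching two pendant edges $e',e''$ to each vertex $e\in E(G)$. Define $z$ to equal $f$ on heavy cherries and 0 on other cherries. Put $z_{e'}=f(e)$, the weight of the one-edge walk $e$, and put $z_{e''}=\rho$.

By (1) and Edmonds' theorem, the restriction of $z$ to the line graph is the marginal vector of a random matching. The total $z$-weight at each vertex is at most 1, so we can add pendant edges at uncovered vertices with the appropriate conditional probabilities. Thus $z$ lies in the matching polytope of $\Gamma$. Let $M$ be given by Lemma 5.

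Put $R=\{e:e''\in M\}$. Apply Lemma 5 with $B=|S||\bar S|$ and $\xi=\gamma$. The required cut inequality fails for some $S$ with probability at most
$$\sum_{1\le s\le n/2}2n^se^{-c\gamma^2sn/2}=o(1).$$

For each heavy pair, set aside $\lfloor m(xy)\rfloor$ of its demands and route as many of them as possible along cherries of $M$. If $T$ is large, Lemma 5 shows that with probability at least $1-\gamma$ we route at least $(1-2\gamma)m(xy)$ of them. The shortfall from $m(xy)$ is nonnegative and has mean at most $3\gamma m(xy)$. Since $\sum m(xy)\le n^2/4$, the total shortfall is at most $2\gamma n^2$ with probability at least $1/2$.

Whenever $e'\in M$, route along $e=xy$ one demand $xy$ that was not set aside. There is one, because $f(e)>0$ and $f(e)+m(xy)\le\mu(xy)$. With probability $1-o(1)$, this routes at least $\sum_ef(e)-2\gamma n^2$ demands.

**Step 2: the remaining capacities.** Call $e\in E(G)$ *free* if $M$ does not cover it, and let $J_e$ be the indicator of this event. Let $\mu'(xy)$ be the number of demands $xy$ that were neither set aside nor routed. By construction:

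- $\mathbb EJ_e$ is at least the load of the residual walks on $e$;
- $\mathbb E\mu'(xy)$ is at least the weight of the residual walks with ends $x,y$;
- $\mu'(xy)\le\mathbb E\mu'(xy)+1$.

Orient each residual walk arbitrarily. For $2\le\ell\le1/\gamma$, regard those of length $\ell$ as a function $f_\ell$ on $V^{\ell+1}$. Put $g_{\ell,j}=\pi_jf_\ell$ and
$$h_{\ell,0}(u,v)=g_{\ell,0}(u,v)\frac{\mu'(uv)}{\mathbb E\mu'(uv)},\qquad h_{\ell,j}(u,v)=g_{\ell,j}(u,v)\frac{J_{uv}}{\mathbb EJ_{uv}}\quad(j\ge1),$$
with $h_{\ell,j}=0$ wherever $g_{\ell,j}=0$.

Then $h_{\ell,j}\le1$ for $j\ge1$, and $h_{\ell,0}\le g_{\ell,0}+1$. In particular $h_{2,0}\le T+1$. The walks ending at any one vertex have weight at most $n$, so all row and column sums of $h_{\ell,0}$ are at most $2n$.

Fix $A,B\subseteq V$. Both $J_e$ and $\mu'(xy)$ are affine functions of the indicator vector of $M$. By the first two properties above, the sum of $g_{\ell,j}-h_{\ell,j}$ over $A\times B$ has the form $a(M)-\mathbb Ea(M)$ with $a\in[0,2]^{E(\Gamma)}$. Apply Lemma 5 to $a/2$ and take a union bound over the $4^n$ choices of $A,B$. For any fixed $\delta>0$, with probability $1-o(1)$,
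$$\|g_{\ell,j}-h_{\ell,j}\|_\square\le\delta n^2\quad\text{for all }\ell,j.$$

Fix an outcome for which this and the conclusions of Step 1 hold. Apply Lemma 6 to each $f_\ell$, with parameters $T+1$ and $\gamma^2$. Together, the resulting functions $f'_\ell$ form a feasible flow $f'$ on the free edges with $f'[xy]\le\mu'(xy)$. Its weight is at least the residual weight minus $\gamma n^2$, and for a constant $K$,
$$f'_\ell(\mathbf v)\le Kn^{1-\ell}h_{\ell,0}(v_0,v_\ell).\tag{6}$$
By (6), the walks with a repeated vertex have total weight $O(n)$. Discard them.

**Step 3: rounding $f'$.** Form a hypergraph whose vertices are the free edges and the individual remaining demands. For each remaining demand $xy$ and each $x$–$y$ path $P$ in the support of $f'$, include a hyperedge consisting of this demand and $E(P)$. Give it weight $f'(P)/\mu'(xy)$. These weights form a fractional matching.

We check that all weighted codegrees are $O(1/n)$. Two demands have codegree zero. A demand and an edge prescribe both ends of the path and at least one interior vertex. Since $h_{\ell,0}\le\mu'$, their codegree is $O(1/n)$ by (6).

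For two edges, fix $\ell$ and their positions and directions in the path; there are $O(1)$ choices. If $\ell=2$, the weight is at most $K(T+1)/n$. If $\ell\ge3$, there are two cases.

- The edges prescribe at least one end and at least two interior vertices. By (6), the weight is at most $K\cdot2n\cdot n^{-2}$.
- The edges prescribe at least three interior vertices. By (6), the weight is at most $K\cdot2n^2\cdot n^{-3}$.

Kahn's theorem now routes at least $(1-\gamma)|f'|$ further demands on free edges. None of our paths uses an edge of $R$, and the losses add up to less than $8\gamma n^2$. ∎

## 5. Routing the last demands

**Lemma 8.** For every $\zeta\in(0,1]$ there is $\eta>0$ such that the following holds for large $n$. Suppose that $R$ is a $\zeta$-cut-dense spanning subgraph of $G$, that $d_D(v)\le d_G(v)-\zeta n$ for all $v$, and that $\nu(G-R,D)\ge e(D)-\eta n^2$. Then $D$ is realizable in $G$.

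*Proof.* Put $\theta=\zeta/5$, $\kappa=\zeta\theta^2/24$ and $\eta=(\kappa/5)^2$. Route all but at most $\eta n^2$ demands in $G-R$. Let $X$ be the set of vertices incident with more than $\sqrt\eta\,n$ unrouted demands. Then $|X|\le2\sqrt\eta\,n$.

For every $x\in X$, give each demand at $x$ its own *private* edge of $G$ from $x$ to $V\setminus X$. The degree hypothesis makes this possible.

For each demand $xy$, form a sequence of paths as follows. If it was routed along $P$, take the components of $P-X$ in order. Otherwise take one-vertex paths at those of $x,y$ that lie outside $X$. In both cases, put its private edge at the start if $x\in X$, and at the end if $y\in X$.

Over all demands, these paths are edge-disjoint and avoid the edges of $R-X$. It remains to close the gaps between consecutive paths in each sequence.

The gaps with distinct ends form a demand multigraph $D'$ on $V\setminus X$. At a vertex $u$, at most $|X|$ gaps come from private edges, at most $|X|$ from deleted path edges between $u$ and $X$, and at most $\sqrt\eta\,n$ from unrouted demands. So $\Delta(D')\le\kappa n$. We realize $D'$ in $R-X$.

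First observe what happens if we delete from $R$ at most $\theta n$ vertices and the edges of a subgraph of maximum degree at most $\theta n$. The result is connected, since otherwise its smallest component $S$ would satisfy
$$e_R(S,\bar S)\le2\theta n|S|<\zeta|S||\bar S|.$$
Its minimum degree is at least $\zeta n/2$, so its diameter is at most $6/\zeta$.

Now route the demands of $D'$ one at a time along unused paths of length at most $6/\zeta$. Call a vertex *busy* if at least $\theta n/2$ of its $R$-edges have been used, and never use a busy vertex as an interior vertex. At most $3\kappa n^2/\zeta$ edges are ever used, so at most $\theta n/2$ vertices are busy. Each vertex has at most $\theta n/2+2+\kappa n\le\theta n$ used edges. So the observation always supplies the next path: delete the used edges, $X$, and the busy vertices other than the two ends. ∎

*Proof of Theorem 2(b).* Scale down the flow of each pair so that $f[xy]=\mu(xy)$. The loads are now at most $1-\rho$, where $\rho=\varepsilon/(1+\varepsilon)$. Hence
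$$d_D(v)\le(1-\rho)d_G(v)\le d_G(v)-\rho\zeta n/2.$$
Proposition 7, with an arbitrarily small error $\eta\le\rho\zeta/2$, gives a $(\rho\zeta/2)$-cut-dense subgraph $R$ with $\nu(G-R,D)\ge e(D)-\eta n^2$. Apply Lemma 8. ∎

The following remark will be used twice.

> **(∗)** If the cherries put load at most $2/3$ on every edge, then (1) holds.

Indeed, $|S|/3\le(|S|-1)/2$ for $|S|\ge3$, and (1) is trivial for $|S|=1$.

*Proof of Corollary 3.* (a) Take a feasible flow. Replace each cherry $xzy$ of weight $a$ by the same cherry with weight $2a/3$ and the walks $xzxzy$ and $xzyzy$ with weight $a/12$ each. Loads are unchanged, the new flow is admissible by (∗), and at least $5/6$ of the weight remains. Apply Theorem 2(a).

For sharpness, take $K_{m,m}$ with $6\mid m$. Divide one class into triples and give each pair inside a triple demand $m/2$. Putting weight $1/2$ on every cherry joining such a pair shows that $\nu^*=m^2/2$.

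An integral routing has at most one cherry for each triple and each middle vertex, so it has $N_2\le m^2/3$ cherries. Its other paths have length at least four. If it has $N$ paths, then $4N\le m^2+2N_2$, so $N\le5m^2/12$.

(b) Fix $\varepsilon\in(0,1)$, and take $\eta$ from Lemma 8 with parameter $\varepsilon\zeta/2$. If $\nu^b\ge\eta n^2/2$, use Theorem 2(a).

Otherwise let $f$ attain $\nu^b$, and keep each demand $xy$ independently with probability $(1-\varepsilon)f[xy]/\mu(xy)$. By Chernoff's bound, with probability $1-e^{-\Omega(n)}$ the resulting multigraph $D'$ has at most $\eta n^2$ edges and satisfies $d_{D'}(v)\le d_G(v)-\varepsilon\zeta n/2$ for all $v$. It is then realizable, by Lemma 8 with $R=G$.

Since $\mathbb E\,e(D')^2=O(n^4)$, the exceptional event contributes $o(1)$ to $\mathbb E\,e(D')$. Thus $\nu\ge(1-\varepsilon)\nu^b-o(1)$. Finally, $\nu^b\ge1$ unless $D$ has no edges. ∎

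## 6. Proof of Theorem 1

### 6.1 The complete graph

We first recall the upper bound of [11]. Take $t=\lfloor n/3\rfloor$ disjoint triples, and give each pair inside a triple demand $\lfloor q/2\rfloor$. In a realization, all but $O(n)$ paths use only edges between distinct triples. The nine edges between two triples carry at most four cherries. Counting edges gives
$$3e(D)\le(9+4)\binom t2+O(n),$$
so $q\le13n/27+O(1)$.

The next lemma shows that this set of nine edges is the worst parity obstruction. Regard an edge set $S$ as a graph, and let $c_S(x,y)$ be the number of common neighbours of $x$ and $y$ in it.

**Lemma 9.** Let $w$ be a nonnegative weighting of the pairs of distinct vertices, with $\sum_yw(xy)\le1$ for all $x$. If $|S|$ is odd, then
$$W:=\sum_{\{x,y\}}w(xy)\,c_S(x,y)\le\tfrac98(|S|-1).$$

*Proof.* We have
$$2W\le\sum_x\max_{y\ne x}c_S(x,y)\le\sum_xd_S(x)=2|S|.\tag{7}$$
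This settles $|S|\ge9$. If $|S|=1$, then $W=0$.

Let $|S|=3$. Either $S$ contains at most two cherries, and $W\le2$, or $S$ is a star or a triangle. In the latter case the end pairs of its three cherries form a triangle, so $W\le3/2$.

Let $|S|\in\{5,7\}$. It suffices to show that the second inequality in (7) is strict, since then $W\le|S|-\frac12\le\frac98(|S|-1)$.

Suppose it is not. Then every non-isolated vertex $x$ has a vertex $x'\ne x$ with $N_S(x)\subseteq N_S(x')$. So every edge $xz$ lies in a 4-cycle $xzx'z'$. Also $S$ contains $K_{2,\Delta(S)}$, whence $\Delta(S)\le3$.

If $\Delta(S)\le2$, then $S$ is a disjoint union of 4-cycles and $|S|$ is even. If $\Delta(S)=3$, then $S$ is $K_{2,3}$ plus one edge. That edge lies in a 4-cycle, so it joins the ends of a three-edge path of $K_{2,3}$. But those ends are already adjacent. Both cases are impossible. ∎

Fix a small $\varepsilon>0$, and suppose $\Delta(D)\le q=(13/27-\varepsilon)n$. Put $Q=(1+\varepsilon)q\le(13/27-\varepsilon/2)n$. For each demand, send $1+\varepsilon$ units of flow between its ends. Spread $12/13$ of it uniformly over the paths of length two, and $1/13$ uniformly over the paths of length three.

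Each edge receives load at most $2Q/(n-2)$ as a first or last edge. The paths of length three have total weight at most $Qn/26$, so each edge receives at most $Qn/\big(26\binom{n-2}2\big)$ as a middle edge. Its total load is at most $(27/13+o(1))Q/n<1$.

Put $w=\mu/q$. A cherry with ends $x,y$ has weight
$$\frac{12}{13}\cdot\frac{Q}{n-2}\,w(xy)\le\frac49\,w(xy).$$
Lemma 9 therefore gives (1). Since $K_n$ is $1$-cut-dense, Theorem 2(b) shows that $D$ is realizable.

### 6.2 The complete bipartite graph

A perfect matching of $K_{n,n}$, taken with multiplicity $q$, needs at least $n(3q-2)$ edges. So $q(K_{n,n})\le(n+2)/3$.

Conversely, fix $\varepsilon>0$ and suppose $Q:=(1+\varepsilon)\Delta(D)\le n/3$. For each demand, send $1+\varepsilon$ units along a random walk. If the ends lie in different classes, the walk has length three. Otherwise it has length two or four, each with probability $1/2$. The interior vertices are independent and uniform in the appropriate classes.

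Each edge receives load at most $2Q/n$ as a first or last edge. Apart from its first and last edges, each walk has on average exactly one edge, and each such edge is uniform among the $n^2$ edges. The total flow is at most $Qn$, so every load is at most $3Q/n\le1$.

Cherries put load at most $Q/n\le1/3$ on each edge, so the flow is admissible by (∗). The graph $K_{n,n}$ is $\frac12$-cut-dense, so Theorem 2(b) applies. This proves Theorem 1. ∎

## 7. Proof of Theorem 4

### 7.1 The lower bound

We count switch settings, as in Shannon's classical bound for switching networks. Let $G$ be path-pairable with maximum degree $d$. Give each vertex one port for each incident edge, one terminal port, and enough dummy ports to have $2m$ in all, where $m=\lceil(d+1)/2\rceil$.

A realization of a perfect matching pairs up some of the ports at each vertex. Extend this to a pairing of all the ports at that vertex. The perfect matching can be recovered by tracing the paths from the terminal ports. Hence
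$$(n-1)!!\le\big((2m-1)!!\big)^n.$$
Since $((n-1)!!)^2\ge(n-1)!$ and $((2m-1)!!)^2\le(2m)!$, we get $(d+2)!\ge n/3$. Stirling's formula gives $d\ge d_0-O(1)$.

### 7.2 The main graph

For the upper bound, put
$$\lambda=\log n,\qquad\gamma=\lambda^{-0.1},\qquad\delta=e^{-\lambda^{0.3}},\qquad d=\lceil d_0+\lambda^{0.9}\rceil.$$
Then $d\sim\lambda/\log\lambda$ and
$$d\log(d/e)\ge\lambda+\lambda^{0.9}\log d_0.\tag{8}$$

Our network consists of a main graph of degree about $d$, which carries most of each path, and auxiliary graphs of total degree $O(\lambda^{0.9})$.

The main graph $G_0$ has $n$ vertices, at least $(d-1)n/2$ edges and maximum degree at most $d+\lambda^{0.9}\le2d$, and it satisfies:

> **(S)** Every set of $s\le\delta n$ vertices spans at most $(1+\gamma)s$ edges.

To obtain it, take $G(n,d/n)$. Property (S) fails with probability at most
$$\sum_{1\le s\le\delta n}\Big(\frac{en}s\Big)^s\Big(\frac{2ds}n\Big)^{(1+\gamma)s}\le\sum_{s\ge1}\big(4ed^2\delta^\gamma\big)^s=o(1).$$
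Then delete all edges at vertices of degree above $d+\lambda^{0.9}$. By Chernoff's bound, the expected number deleted is at most $dn\,e^{-\Omega(\lambda^{0.8})}=o(n)$.

The next lemma gives nearly optimal ball growth in every subgraph of $G_0$, however irregular. For $t\ge8$, put
$$\ell(t)=\left\lceil\lambda\Big/\log\frac{t-4}{1+\gamma}\right\rceil.$$

**Lemma 10.** If a spanning subgraph $H$ of $G_0$ has average degree at least $t\ge8$, then some ball of radius $\ell(t)$ in $H$ has more than $\delta n$ vertices.

*Proof.* For $\phi:V\to\mathbb R_{\ge0}$, define
$$\mathcal A\phi(v)=\sum_{u\in N_H(v)}\min\{\phi(u),2\phi(v)\}.$$
Let $\xi>0$. Apply Brouwer's theorem to the map $\phi\mapsto(\mathcal A\phi+\xi)/\|\mathcal A\phi+\xi\|_1$ on the simplex. We obtain a positive $\phi$ of sum 1 and a number $\tau$ with $\mathcal A\phi+\xi=\tau\phi$. Since $\min\{a,2\}+\min\{1/a,2\}\ge2$ for all $a>0$,
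$$\tau n\ge\sum_v\frac{\mathcal A\phi(v)}{\phi(v)}\ge2e(H)\ge tn.$$
Letting $\xi\to0$ along a subsequence gives a nonzero $\phi\ge0$ with $\mathcal A\phi\ge t\phi$. Rescale so that $\max\phi=\phi(v_0)=1$.

Let $B_i$ be the ball of radius $i$ about $v_0$, write $\ell=\ell(t)$, and suppose $|B_\ell|\le\delta n$. By (S) and the max-flow min-cut theorem, each edge $uv$ inside $B_\ell$ can divide one unit between its ends so that every vertex receives at most $1+\gamma$ in total. Let $p(u,v)$ be the share that $uv$ gives to $u$. A minimum is at most any weighted average, so for $i<\ell$,
$$t\,\phi(B_i)\le\sum_{v\in B_i}\sum_{u\in N_H(v)}\big(p(u,v)\phi(u)+2p(v,u)\phi(v)\big)\le(1+\gamma)\phi(B_{i+1})+4\phi(B_i).$$
Therefore $|B_\ell|\ge\phi(B_\ell)\ge\big(\frac{t-4}{1+\gamma}\big)^\ell\ge n$, a contradiction. ∎

### 7.3 The auxiliary graphs

There are constants $r_0$ and $c_0>0$ such that, for all large even $n$, some $r_0$-regular graph $X$ on $n$ vertices has the following two properties.

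- **(X1)** $e_X(S,\bar S)\ge2|S|$ whenever $|S|\le2n/3$.
- **(X2)** Any set of at most $c_0n/\lambda$ disjoint pairs is realizable in $X$.

Indeed, a random regular graph of large constant degree satisfies (X1) with high probability by Bollobás [3], and (X2) by Frieze and Zhao [10]. The next lemma is the standard pruning argument for expanders.

**Lemma 11.** There is $L=O(\lambda^{0.3})$ with the following property. For every $F\subseteq E(X)$ with $|F|\le n/6$, there is $Z\subseteq V$ with $|Z|\le|F|$ such that any two subsets of $V\setminus Z$ of size at least $\delta n$ are at distance at most $L$ in $X-F$.

*Proof.* Take a largest $Z$ with $|Z|\le2n/3$ and $e_{X-F}(Z,\bar Z)\le|Z|$. By (X1), $|Z|\le|F|$. By maximality, each nonempty $S\subseteq V\setminus Z$ with $|S|\le n/2$ sends more than $|S|$ edges of $X-F$ to $V\setminus(S\cup Z)$. So neighbourhoods in $X-F-Z$ grow by a factor of at least $1+1/r_0$ until they have more than $n/2$ vertices. From size $\delta n$, this takes $O(\log(1/\delta))$ steps. ∎

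Put $M=\lceil\lambda^{1/2}\rceil$, $k=\lceil\gamma n\rceil$ and $r=\lceil\lambda^{0.9}\rceil$. By the Sauer–Spencer theorem [20], two $n$-vertex graphs whose maximum degrees have product less than $n/2$ can be placed edge-disjointly on the same vertices. Using it repeatedly, form an edge-disjoint union $G_1$ of:

- the main graph $G_0$;
- copies $X_1,\dots,X_M$ of $X$;
- $O(\lambda^{0.9})$ *spare* copies of $X$, enough by (X2) to realize any $k$ or fewer disjoint pairs.

A *state* is a triple $(H,i,F)$, where $H$ is a spanning subgraph of $G_0$ of average degree $t\ge2\gamma d$, $1\le i\le M$, and $F\subseteq E(X_i)$ has size at most $2L\lceil n/M\rceil=O(\gamma^2n)$.

For each state, fix a set $Z$ given by Lemma 11 for $X_i$ and $F$. Call $(u,v)\in(V\setminus Z)^2$ *bad* if no $u$–$v$ walk consists of at most $2L$ edges of $X_i-F$ and at most $\ell(t-\gamma d)$ edges of $H$.

**Lemma 12.** Each state has at most $2\delta n^2$ bad pairs.

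*Proof.* For $y\notin Z$, let $B(y)$ be the ball of radius $\ell(t-\gamma d)$ about $y$ in $H-Z$. Let $Y$ be the set of $y$ with $|B(y)|>\delta n$.

Suppose $|Y|<\delta n$. Deleting all edges of $H$ at $Y\cup Z$ removes at most $2d(|Y|+|Z|)\le\gamma dn/2$ edges. By Lemma 10, what remains has a ball of radius $\ell(t-\gamma d)$ with more than $\delta n$ vertices. Its centre lies outside $Y\cup Z$, contradicting the definition of $Y$. So $|Y|\ge\delta n$.

By Lemma 11, all but at most $\delta n$ vertices $u\notin Z$ are within distance $L$ of some $y\in Y$ in $X_i-F$. For each such $u$, fix such a $y$. By Lemma 11 again, all but at most $\delta n$ vertices $v\notin Z$ are within distance $L$ of $B(y)$. None of these pairs $(u,v)$ is bad. ∎

The pairs we must route could be exactly the bad ones. One more random graph deals with this. Let each vertex $x$ send arcs to $r$ independent uniform vertices $\sigma_1(x),\dots,\sigma_r(x)$.

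Discard an arc if it is a loop, if it has the same two ends as an edge of $G_1$ or another arc, or if its head receives more than $2r$ arcs. The expected number discarded is at most $rn\big(O(\lambda/n)+e^{-r/3}\big)=o(n)$. Let $G$ be $G_1$ together with the remaining arcs, viewed as edges. Then $G$ is simple and $\Delta(G)\le d_0+O(\lambda^{0.9})$.

Fix a state and $k$ disjoint pairs $(x_j,y_j)$. The $kr$ pairs $(\sigma_a(x_j),\sigma_a(y_j))$ are independent and uniform. By Lemma 12, the probability that at least half of them are bad is at most
$$2^{kr}(2\delta)^{kr/2}=\exp\big(-\Omega(\lambda^{1.1}n)\big).$$
There are only $\exp(O(\lambda n))$ choices of the state and the pairs. So we may fix $G$ such that this never happens and at most $n$ arcs are discarded.

At most $n+2r|Z|=o(kr)$ indices $(j,a)$ involve a discarded arc or an arc with head in $Z$. Hence $G$ has the following property.

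> **(P)** For every state and every $k$ disjoint pairs, one of the pairs $x,y$ is joined by a walk consisting of an arc with tail $x$, an arc with tail $y$, at most $2L$ edges of $X_i-F$, and at most $\ell(t-\gamma d)$ edges of $H$.

### 7.4 Routing a perfect matching

Let a perfect matching on $V$ be given. While at least $k$ of its pairs are unrouted, route one by (P). Here $H$ consists of the unused edges of $G_0$, and $F$ of the used edges of the current graph $X_i$. Start with $X_1$, and move to the next copy after every $\lceil n/M\rceil$ pairs.

An arc is used only by the pair containing its tail, so the paths are edge-disjoint. The bounds on $i$ and $|F|$ in the definition of a state hold throughout. It remains to check that the average degree $t$ of $H$ stays above $2\gamma d$.

Define
$$\Psi(t)=\int_{2\gamma d}^{t}\frac{ds}{\ell(s-\gamma d)}$$
for $t\ge2\gamma d$, and $\Psi(t)=0$ otherwise. Routing one pair lowers $t$ by at most $2\ell(t-\gamma d)/n$. Since $\ell$ is nonincreasing, it lowers $\Psi$ by at most $2/n$. There are $n/2$ pairs and initially $t\ge d-1$, so it suffices to prove that $\Psi(d-1)>1$.

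Uniformly for $\gamma d\le s\le d$, we have $\lambda/\ell(s)\ge\log s-O(\gamma)$. Therefore, by (8),
$$\begin{aligned}
\lambda\Psi(d-1)&\ge\int_{\gamma d}^{d-1-\gamma d}\log s\,ds-O(\gamma d)\\
&\ge d\log(d/e)-O(\gamma d\log d)\\
&\ge\lambda+\lambda^{0.9}\log d_0-O(\lambda^{0.9})>\lambda.
\end{aligned}$$

So the process continues until fewer than $k$ pairs remain. We route those in the spare copies of $X$. Thus $G$ is path-pairable, which proves Theorem 4. ∎
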